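# A Gamma-ray Floor for the Inert Doublet Model above 8 TeV

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a lower bound on the Sommerfeld-enhanced annihilation cross section of heavy inert doublet dark matter. It holds for all mass splittings at which two dark matter particles do not form a bound state. For a non-negative Higgs portal coupling, the canonical freeze-out cross section and a mass $M\ge8$ TeV, it reads $\sigma v\ge0.99\times10^{-25}(M/10\,\mathrm{TeV})^{3/2}\,\mathrm{cm^3/s}$. This growth compensates for the decrease of the photon flux with the mass. The published H.E.S.S. exclusion of the model for an Einasto halo, which ends at about 8 TeV, therefore extends to all heavier thermal models of this class. We also bound the ratio of line to continuum emission. Finally, for degenerate neutral scalars we prove a second bound that remains valid beyond the first Sommerfeld resonance.

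## I. Introduction

The Inert Doublet Model (IDM) adds to the Standard Model one scalar doublet that is odd under an exact $Z_2$ symmetry [1]. Its lightest neutral component can be thermal dark matter (DM) for masses from about 0.5 TeV to 20–25 TeV [2–4]. Cherenkov telescopes are the main probe of the upper part of this range.

Garcia-Cely, Gustafsson and Ibarra [3] calculated the gamma-ray signal with the Sommerfeld effect [5]. In a random scan they found that H.E.S.S. excludes some thermal models, that the Cherenkov Telescope Array will probe many more, and that the continuum is usually more constraining than sharp features. Queiroz and Yaguna [6] showed that coannihilation makes the present-day cross section larger than the thermal one.

The strongest Galactic center result known to us is that of Justino, Siqueira and Viana [4]. Recasting the H.E.S.S. Inner Galaxy Survey [7] with tree-level cross sections and a positive portal coupling, they exclude 1–8 TeV for an Einasto halo. Many models at 10–20 TeV survive, generally with a charged mass splitting above 8 GeV. On the basis of the benchmarks of Ref. [3], they expect the Sommerfeld effect to constrain this window strongly. They do not compute it for the survivors, whose large splittings are those for which it is weakest.

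Stronger limits follow if stellar black holes carry DM spikes [8], which we do not assume. A numerical Sommerfeld study of an extended model appears in Ref. [9].

Here we replace the scan by an inequality over the continuous parameter space. It turns the expectation of Ref. [4] into a definite statement: above 8 TeV, a thermal model with non-negative portal coupling can escape only if its DM particles bind.

Section II fixes the notation and Section III states the bound. Sections IV and V apply it to the continuum and to lines. Section VI treats the inelastic limit, and Section VII concludes. Three appendices contain a test for bound states and the proofs. All numbers we derive come from evaluating the displayed formulas by hand.

## II. The Heavy Inert Scalar

We use the conventions of Ref. [3]. The inert doublet $\eta$ couples to the Higgs doublet $\Phi$ through

$$
V\supset\lambda_3|\Phi|^2|\eta|^2+\lambda_4|\Phi^\dagger\eta|^2+\tfrac12\lambda_5\left[(\Phi^\dagger\eta)^2+\text{h.c.}\right].
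$$

The DM particle $H^0$ has mass $M$, and we write $M_{10}=M/(10\,\mathrm{TeV})$. Its partners $A^0$ and $H^\pm$ are heavier by $\delta_A$ and $\delta_+$. With $v_h=246.22$ GeV, define

$$
x=-\lambda_5=\frac{M_{A^0}^2-M^2}{v_h^2}\ge0,\qquad y=-\frac{\lambda_4+\lambda_5}{2}=\frac{M_{H^+}^2-M^2}{v_h^2}\ge0 .
$$

The portal coupling is $\lambda_L=\lambda_3+\lambda_4+\lambda_5$. We also need

$$
\lambda_0=2\lambda_3+\lambda_4=2\lambda_L+x+2y,\qquad \Lambda^2=\lambda_0^2+3\lambda_4^2+6\lambda_5^2 .
$$

The relic density is set by the tree-level coannihilation cross section [2,3]

$$
\sigma_{\rm eff}=\frac{\Lambda^2+0.47}{256\pi M^2}=\frac{\Lambda^2+0.47}{M_{10}^2}\times1.4515\times10^{-28}\,\mathrm{cm^3/s}. \tag{1}
$$

The canonical value used in Ref. [3] is $\sigma_{\rm eff}=2.5\times10^{-26}\,\mathrm{cm^3/s}$, with Sommerfeld corrections at freeze-out estimated at up to 30%. To leave room for these, we call a model *thermal* if $\sigma_{\rm eff}$ lies between $1.5$ and $2.5\times10^{-26}\,\mathrm{cm^3/s}$. A thermal model with $M\ge8$ TeV obeys

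$$
102.5\,M_{10}^2\le\Lambda^2\le172.3\,M_{10}^2 . \tag{2}
$$

## III. Lower Bound on the Annihilation Cross Section

We use the leading-order potential and annihilation matrices of Ref. [3], in the saturated limit $v\to0$. This limit is appropriate because the relative momentum in the Galaxy, about 10 GeV at $M=20$ TeV, is far below $M_W$. The theorems below are exact statements within this approximation.

Label the pairs $H^0H^0$, $A^0A^0$ and $H^+H^-$ by $j=1,2,3$. The radial equation is

$$
-u''+K^2u=Wu,\qquad K=\mathrm{diag}(0,\kappa_2,\kappa_3), \tag{3}
$$

where $\kappa_2^2=2M\delta_A\le v_h^2x$ and $\kappa_3^2=2M\delta_+\le v_h^2y$. We impose $u(0)=0$ and $u/r\to e_1=(1,0,0)$ at infinity, with closed channels decaying. The Sommerfeld factors are $d=u'(0)$. Constancy of the Wronskian identifies them with $d_{11},d_{12},d_{13}$ of Ref. [3].

Gauge boson exchange gives

$$
W_{\rm gauge}=\frac Mr\begin{pmatrix}0&\alpha_Ze^{-M_Zr}&\alpha_We^{-M_Wr}\\ \alpha_Ze^{-M_Zr}&0&\alpha_We^{-M_Wr}\\ \alpha_We^{-M_Wr}&\alpha_We^{-M_Wr}&\alpha+(\alpha_Z-\alpha)e^{-M_Zr}\end{pmatrix}. \tag{4}
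$$

For $\alpha=1/127$ and $c_W=M_W/M_Z$, the couplings are $\alpha_Z=\alpha/(4s_W^2c_W^2)=0.01137$ and $\alpha_W=\alpha/(2\sqrt2s_W^2)=0.01249$. Higgs and Goldstone exchange add Yukawa terms with non-negative coefficients, so every entry of $W$ is non-negative. We write $B_{jl}=\lim_{r\to0}rW_{jl}(r)$.

Let $\sigma v$ be the sum of the cross sections into $W^+W^-$, $ZZ$ and $hh$. Adding the annihilation matrices of Ref. [3] and dropping the non-negative contribution of transverse bosons gives

$$
\sigma v\ge\frac{\mathcal Q}{16\pi M^2},\qquad \mathcal Q=\lambda_0^2a_0^2+\lambda_4^2a_1^2+\lambda_5^2a_2^2 , \tag{5}
$$

in terms of the isospin amplitudes

$$
a_{0,1}=\frac{d_1+d_2}{2}\pm\frac{d_3}{\sqrt2},\qquad a_2=\frac{d_1-d_2}{\sqrt2}.
$$

We call a model *unbound* if there is a $\mu<1$ such that

$$
\int_0^\infty\chi^TW\chi\,dr\le\mu\,E[\chi],\qquad E[\chi]=\int_0^\infty\left(|\chi'|^2+\chi^TK^2\chi\right)dr, \tag{6}
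$$

for all $\chi$ with $\chi(0)=0$ and finite $E[\chi]$. This means that there is no bound state below the $H^0H^0$ threshold and no resonance exactly at it. Appendix A gives an explicit test.

**Theorem 1.** *Define*

$$
\theta=\min\left\{1,\frac{\lambda_0^2}{(x+2y)^2}\right\},\qquad z=M_{10}\min\left\{1,\frac{3}{\sqrt\Lambda}\right\}.
$$

*Every unbound model has $d_1\ge1$, $d_2\ge0$, $d_3\ge0$ and*

$$
\sigma v\ \ge\ \theta\,\frac{\Lambda^2}{256\pi M^2}\,\max\left\{1.6,\ 6.7\,z^2,\ 7\,z^3\right\}. \tag{7}
$$

*In particular, $\theta=1$ whenever $\lambda_L\ge0$.*

The proof is in Appendix B. It rests on two facts. Without a bound state, the Born series converges and all its terms are non-negative. Moreover, the splittings that suppress these terms come from the couplings that make up $\Lambda$, so the relic density limits the suppression.

For $\lambda_L\ge0$, the couplings $\lambda_L$, $\lambda_L+2x$, $\lambda_3=\lambda_L+2y$ and $\lambda_3+\lambda_4=\lambda_L+x$ are all non-negative. So are all entries of the three annihilation matrices. In an unbound model, each of the three cross sections is then at least its tree-level value. This can fail for $\lambda_L<0$: at $\lambda_3=\lambda_4=0$ one has $\mathcal Q=\lambda_5^2(d_1-d_2)^2/2$, which the first Born correction reduces.

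## IV. Gamma-ray Signals above 8 TeV

For $\Lambda\ge9$, Eq. (7) gives

$$
\sigma v\ge\theta\,\max\left\{0.87\,\Lambda,\ 2.74\,\sqrt\Lambda\,M_{10}\right\}\times10^{-26}\,\mathrm{cm^3/s}. \tag{8}
$$

For the canonical $\sigma_{\rm eff}$ and $M\ge8$ TeV we have $\Lambda\ge13.09\,M_{10}$, and hence

$$
\sigma v\ge\theta\,\max\left\{1.1\,M_{10},\ 0.99\,M_{10}^{3/2}\right\}\times10^{-25}\,\mathrm{cm^3/s}. \tag{9}
$$

At 20 TeV and $\theta=1$ this is $2.8\times10^{-25}\,\mathrm{cm^3/s}$. The tree-level values of Ref. [4] are $(0.5\text{–}1)\times10^{-25}\,\mathrm{cm^3/s}$.

The second term of Eq. (8) scales only as $\sigma_{\rm eff}^{1/4}$, so it is insensitive to the relic density calculation. Over the whole thermal range and for $M\ge8$ TeV,

$$
\sigma v\ge\theta\times6.2\times10^{-26}\left(\frac{M}{8\,\mathrm{TeV}}\right)^{3/2}\mathrm{cm^3/s}. \tag{10}
$$

For $\Lambda\ge9$ this follows from Eqs. (2) and (8). For $\Lambda<9$, the $z^2$ term of Eq. (7) gives $\theta\times6.3\times10^{-26}(M/8\,\mathrm{TeV})^2\,\mathrm{cm^3/s}$, which is larger.

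To compare with data we use, as Ref. [3] does, the fragmentation spectrum of Ref. [10] for all three final states. The flux is then

$$
\frac{d\phi_\gamma}{dE_\gamma}=\frac{0.73\,\bar J}{8\pi}\,\frac{\sigma v}{M^{3/2}}\,\frac{e^{-7.8E_\gamma/M}}{E_\gamma^{3/2}}, \tag{11}
$$

where $\bar J$ is the astrophysical factor. At fixed $\sigma v/M^{3/2}$, the flux increases with $M$ at every photon energy. Equation (10) therefore implies the following.

**Corollary.** *With the spectrum (11), every unbound thermal model with $\lambda_L\ge0$ and $M\ge8$ TeV is at least as bright, at every energy, as an 8 TeV particle with $\sigma v=6.2\times10^{-26}\,\mathrm{cm^3/s}$.*

Only one experimental number is now needed, the limit $\sigma_8$ at 8 TeV. For an Einasto halo, Ref. [4] excludes all its viable models up to about that mass, and it quotes their cross sections as starting at $5\times10^{-26}\,\mathrm{cm^3/s}$. We take from this

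$$
\sigma_8\le6\times10^{-26}\,\mathrm{cm^3/s}. \tag{12}
$$

This input is inferred from the statements of Ref. [4]; we have not reanalyzed the data. Given Eq. (12), **all unbound thermal models with $\lambda_L\ge0$ are excluded from 8 TeV up to the perturbativity limit.** The margin is small only at the lower end of the thermal range. For another limit or halo profile, one compares Eq. (8) directly with the rescaled limit.

Table I in Appendix A shows which splittings are certainly unbound. Consider $\delta_+\ge8$ GeV, which characterizes the survivors of Ref. [4]. These models are unbound up to 14 TeV for the whole range $\delta_A\ge0.5$ GeV scanned there, and up to 20 TeV if $\delta_A\ge2.5$ GeV.

## V. Continuum versus Lines

The $\gamma\gamma$ and $\gamma Z$ matrices of Ref. [3] give

$$
\sigma v_{\rm line}\equiv\sigma v_{\gamma\gamma}+\tfrac12\sigma v_{\gamma Z}=\frac{g^2g'^2d_3^2}{16\pi M^2}.
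$$

Equations (B3) and (B4) below imply $\mathcal Q\ge\Lambda^2d_3^2/10$ for unbound models with $\lambda_L\ge0$. Hence

$$
\frac{\sigma v_{\rm line}}{\sigma v}\le\frac{10g^2g'^2}{\Lambda^2}\le\frac{5.6\times10^{-3}}{M_{10}^2}, \tag{13}
$$

where the last step uses Eq. (2). The growing dominance of the continuum seen in the scan of Ref. [3] thus has no exceptions in this class, as far as two-body lines are concerned.

At 10 TeV the H.E.S.S. line limit is $2.4\times10^{-27}\,\mathrm{cm^3/s}$ [11]. A model saturating it would have $\sigma v>4\times10^{-25}\,\mathrm{cm^3/s}$, about five times the continuum limit implied by Eqs. (11) and (12).

## VI. Direct Detection and the Inelastic Limit

Theorem 1 uses no direct detection input. It includes $\lambda_L=0$, where tree-level elastic scattering vanishes.

The limit $\lambda_5\to0$ needs separate treatment. It is protected by a $U(1)$ symmetry and allows inelastic scattering through $Z$ exchange. A doublet of this kind at 11.3–20.3 TeV was recently proposed in connection with an event in the LZ experiment [12]. Here $Z$ exchange alone binds once $b\equiv\alpha_ZM/M_Z=1.247\,M_{10}$ exceeds the critical Yukawa value 1.68, so Theorem 1 does not cover the heavier masses. The next result allows a bound state.

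**Theorem 2.** *Let $\lambda_5=0$ and $\beta\equiv B_{33}/(2\kappa_3)<1$. Away from exact threshold resonances, where $d$ diverges,*

$$
\sigma v\ge\frac{\min\{\lambda_0^2,\lambda_4^2\}}{32\pi M^2}\left(1+\frac2\Delta\right), \tag{14}
$$

$$
\Delta=\left[\frac1b-1+b\ln\frac43\right]+\frac{B_{11}M_Z^2}{M_h^3}+\frac{M_Z^2B_{13}^2}{2M_W^2(\kappa_3+M_W)^2(1-\beta)} .
$$

The proof is in Appendix C.

Consider thermal models with $\lambda_5=\lambda_L=0$ and $M\ge10$ TeV. They have $\lambda_0^2=\lambda_4^2=\Lambda^2/4$, $B_{11}=0$ and $\kappa_3\ge390\sqrt{M_{10}}$ GeV. Appendix A gives $B_{13}\le129\,M_{10}$ GeV and $B_{33}\le121\,M_{10}$ GeV.

The bracket in $\Delta$ is convex in $M$, and the resulting bound on the last term increases with $M$. Evaluating both at the endpoints gives $\Delta\le0.161+0.096$ on 10–15 TeV and $\Delta\le0.127+0.142$ on 15–20.5 TeV. Thus $1+2/\Delta\ge8.4$, and Eq. (1) yields

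$$
\sigma v\ge2.5\times10^{-25}\,\mathrm{cm^3/s}\qquad(10\le M/\mathrm{TeV}\le20.5). \tag{15}
$$

This exceeds $\sigma_8(M/8\,\mathrm{TeV})^{3/2}$ throughout the range. With the same halo and the input (12), these models are excluded on both sides of the resonance.

## VII. Conclusions

Below the first Sommerfeld resonance, the relic density forces the annihilation cross section of the heavy IDM above a floor that grows as $M^{3/2}$. For a non-negative portal coupling and an Einasto halo, this carries the existing H.E.S.S. exclusion from 8 TeV to the end of the perturbative range. A second bound gives the same conclusion for the inelastic limit with vanishing portal coupling between 10 and 20.5 TeV.

We have not excluded the whole model. For $\lambda_L<0$ the floor is reduced by the factor $\theta$. Models with a bound state and $\lambda_5\ne0$ are not covered; they are often bright [3], but Ramsauer–Townsend dips can occur at very small charged splitting [13]. We have not bounded finite-velocity corrections, nor loop corrections from the large quartic couplings, which Refs. [3,4] also omit. A cored halo would weaken the exclusion but would leave the cross section bounds unchanged.

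## Appendix A: Conditions for the Absence of Bound States

We apply the method of Bargmann, Birman and Schwinger [14] to each entry of $W$. Write $W_{jl}\le B_{jl}e^{-m_{jl}r}/r$, with $m_{11}=m_{22}=125$, $m_{12}=91$, $m_{13}=m_{23}=80$ and $m_{33}=0$, in GeV. Let $E_j$ be the contribution of channel $j$ to $E[\chi]$. The Green function of that channel is

$$
G_j(r,r')=\frac{\sinh(\kappa_jr_<)\,e^{-\kappa_jr_>}}{\kappa_j}, \tag{A1}
$$

which equals $r_<$ for $\kappa_j=0$, as in channel 1.

We claim that $\left|\int\chi_jW_{jl}\chi_l\right|\le N_{jl}\sqrt{E_jE_l}$ for the symmetric matrix

$$
N_{1j}=B_{1j}\sqrt{\tau(\kappa_j,m_{1j})},\qquad N_{jl}=\frac{B_{jl}}{\sqrt{(2\kappa_j+m_{jl})(2\kappa_l+m_{jl})}}\quad(j,l\ge2).
$$

For the first row, bound the norm of $G_1^{1/2}W_{1j}G_j^{1/2}$ by its Hilbert–Schmidt norm. This gives

$$
\tau(\kappa_j,m)=\iint\frac{e^{-m(r+r')}G_j(r,r')}{r_>}\,dr\,dr'=\frac1{\kappa_j}\left[\frac{\ln\frac{\kappa_j+m}{2m}}{\kappa_j-m}-\frac{\ln2}{\kappa_j+m}\right],
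$$

with $\tau(0,m)=(2\ln2-1)/m^2$.

For the other entries, the positive function $\varphi=e^{-\kappa r}(1-e^{-mr})$ satisfies $-\varphi''+\kappa^2\varphi\ge(2\kappa+m)e^{-mr}\varphi/r$. Substituting $\chi_j=\varphi\zeta$ and dropping $\int\varphi^2\zeta'^2$ gives

$$
E_j\ge(2\kappa_j+m)\int\frac{e^{-mr}}{r}\chi_j^2\,dr . \tag{A2}
$$

This also holds in the limit $m\to0$. The Cauchy–Schwarz inequality then proves the claim. Hence **a model is unbound if $1-N$ is positive definite.**

The scalar exchange contributions to $B_{jl}/M$ equal $v_h^2/(16\pi M^2)$ times the following factors:

- $\lambda_L^2$, $(\lambda_L+2x)^2$ and $\lambda_3^2$ on the diagonal;
- $(\lambda_4\pm\lambda_5)^2/(2\sqrt2)$ in the 13 and 23 entries;
- $\lambda_5^2$ in the 12 entry. Ref. [3] lists half of this value, and our bounds hold for either.

For $\lambda_L\ge0$ we have $\lambda_L^2\le\Lambda^2/4$. Cauchy–Schwarz also gives $(\lambda_L+2x)^2\le\Lambda^2/2$, $(\lambda_4\pm\lambda_5)^2\le\Lambda^2/2$ and $\lambda_3^2\le\Lambda^2/3$, while $\lambda_5^2\le\Lambda^2/6$. Thermal models with $\lambda_L\ge0$ therefore satisfy

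$$
(B_{11},B_{22},B_{33},B_{12},B_{13},B_{23})\le(5.3,\,11,\,121,\,118,\,129,\,129)\,M_{10}\ \mathrm{GeV}.
$$

Table I evaluates the test with these values. The smaller leading minors of $1-N$ are positive in every column. Condition (6) is preserved when $M$ decreases at fixed $B_{jl}/M$ and fixed splittings, or when a splitting increases. Each column therefore certifies a region.

| $M\le$ (TeV) | 10 | 10 | 14 | 14 | 20 | 20 | 25 |
|---|---|---|---|---|---|---|---|
| $\delta_A\ge$ (GeV) | 0.1 | 9 | 0.5 | 9 | 2.5 | 9 | 8 |
| $\delta_+\ge$ (GeV) | 8 | 0.7 | 8 | 1.7 | 8 | 4 | 8 |
| $\det(1-N)\approx$ | 0.15 | 0.03 | 0.04 | 0.06 | 0.04 | 0.05 | 0.08 |

*Table I. Sufficient, but not necessary, conditions for a thermal model with $\lambda_L\ge0$ to be unbound.*

## Appendix B: Algorithm for the Lower Bound

This appendix proves Theorem 1.

### 1. The Born series

Condition (6) requires $\kappa_3>0$, because of the Coulomb term, so $y>0$. The function $\chi=u-re_1$ has finite $E[\chi]$ and solves

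$$
\chi=GW(re_1)+GW\chi .
$$

On the Hilbert space with squared norm $E$, the operator $GW$ is symmetric and has quadratic form $\int\chi^TW\chi$. Replacing each component of $\chi$ by its absolute value leaves $E$ unchanged. Since the entries of $W$ are non-negative, Eq. (6) then gives $|\int\chi^TW\chi|\le\mu E[\chi]$. Thus $\|GW\|\le\mu<1$, and the series

$$
u=\sum_{n\ge0}u^{(n)},\qquad u^{(n)}=(GW)^n(re_1),
$$

converges.

The factors $d_j=\delta_{j1}+\int e^{-\kappa_jr}(Wu)_j\,dr$ depend continuously on $\chi$, because $|\chi(r)|^2\le rE[\chi]$. Therefore $d=\sum_nd^{(n)}$, with $d^{(n)}=(u^{(n)})'(0)$. Every term is non-negative, which proves the first assertion of the theorem. Every term also decreases when a coupling is lowered, or when a mediator mass or a $\kappa_j$ is raised.

### 2. Comparison and scaling

Drop scalar exchange. By convexity of the exponential, the 33 entry of Eq. (4) is at least $M\alpha_Ze^{-mr}/r$, with $m=(1-\alpha/\alpha_Z)M_Z<29$ GeV. Hence $W_{jl}\ge M_{10}\bar B_{jl}e^{-\bar m_{jl}r}/r$, where, in GeV,

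$$
\bar B=\begin{pmatrix}0&110&120\\110&0&120\\120&120&110\end{pmatrix},\qquad \bar m_{12}=92,\quad\bar m_{13}=\bar m_{23}=81,\quad\bar m_{33}=29 .
$$

Let $\bar d^{(n)}$ be the Born terms for $\bar B$, $\bar m$ and thresholds $\bar\kappa_j$, with $\bar\kappa_1=0$. The $n$-th term is homogeneous of degree $n$ in $\bar B$ and of degree $-n$ in $(\bar\kappa,\bar m)$. If $\kappa_j\le\xi\bar\kappa_j$ with $\xi\ge1$, we may raise the mediator masses to $\xi\bar m$ and obtain

$$
d^{(n)}\ge(M_{10}/\xi)^n\,\bar d^{(n)} . \tag{B1}
$$

### 3. A recursion

Since $\sinh q/q\ge1$,

$$
\frac1r\int G_j(r,r')e^{-sr'}dr'=\frac{e^{-sr}-e^{-\kappa_jr}}{r(\kappa_j^2-s^2)}\ge\frac{e^{-(\kappa_j+s)r/2}}{\kappa_j+s}.
$$

By Jensen's inequality, a positive sum of exponentials is at least the single exponential with the same total weight and the mean decay rate. Induction then gives $\bar u_j^{(n)}\ge c_j^{(n)}r\,e^{-p_j^{(n)}r}$, where $c^{(0)}=e_1$, $p^{(0)}=0$ and

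$$
c_j^{(n+1)}=\sum_l\frac{\bar B_{jl}\,c_l^{(n)}}{\bar\kappa_j+\bar m_{jl}+p_l^{(n)}},\qquad p_j^{(n+1)}=\frac{\sum_l\bar B_{jl}\,c_l^{(n)}}{2c_j^{(n+1)}} . \tag{B2}
$$

Terms with vanishing numerator are omitted. In particular, $\bar d^{(n)}\ge c^{(n)}$.

### 4. Reduction to one variable

Let $\Lambda_*^2$ and $\mathcal Q_*$ denote $\Lambda^2$ and $\mathcal Q$ with $\lambda_0$ replaced by $x+2y$, keeping the actual vector $d$. Set $t=y/x\in(0,\infty]$ and $D=10-8t+16t^2$. Using $\lambda_4=x-2y$, we find $\Lambda_*^2=10x^2-8xy+16y^2$ and

$$
R\equiv\frac{16\mathcal Q_*}{\Lambda_*^2}=g_1(d_1^2+d_2^2)+2g_2d_1d_2+2g_3d_3(d_1+d_2)+g_4d_3^2, \tag{B3}
$$

$$
(g_1,g_2,g_3,g_4)=\frac{16}{D}\left(1+2t^2,\ 2t^2,\ 2\sqrt2\,t,\ 1+4t^2\right).
$$

All $g_i$ are non-negative, and $g_1,g_4\ge1.6$. Hence $R\ge1.6$.

Suppose first that $\theta=1$, so that $\Lambda_*\le\Lambda$. Because $d\ge0$, we have $a_1^2\le a_0^2$ and $a_2^2\le2a_0^2$, and therefore $\mathcal Q_*\le\Lambda_*^2a_0^2$. It follows that

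$$
\mathcal Q=\mathcal Q_*+(\Lambda^2-\Lambda_*^2)a_0^2\ge\frac{\Lambda^2}{\Lambda_*^2}\mathcal Q_*=\frac{\Lambda^2R}{16}. \tag{B4}
$$

We also have $x\le\Lambda/\sqrt D$ and $y\le\Lambda t/\sqrt D$. So Eq. (B1) applies with $\xi=\max\{1,\sqrt\Lambda/3\}$, for which $M_{10}/\xi=z$, provided that

$$
\bar\kappa_2\ge3v_hD^{-1/4},\qquad\bar\kappa_3\ge3v_h\sqrt t\,D^{-1/4}. \tag{B5}
$$

It remains to show that $R\ge\max\{6.7z^2,7z^3\}$.

If instead $\theta<1$, then $\mathcal Q\ge\theta\mathcal Q_*$ and $\Lambda_*>\Lambda$. The same argument gives Eq. (7) with $\Lambda_*$ in place of $\Lambda$. The right-hand side of Eq. (7) increases with $\Lambda$ at fixed $\theta$, so this case follows as well.

### 5. Evaluation

Divide the range of $t$ into the seven intervals of Table II. None of the $g_i$ has a local minimum at finite $t>0$, so on each interval it is at least its smaller endpoint value. The two functions in Eq. (B5) have single maxima, at $t=1/4$ and $t=5/2$, so they too are bounded by their endpoint values.

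| Interval | $t$ | $\bar\kappa_2$ (GeV) | $\bar\kappa_3$ (GeV) | $(g_1,g_2,g_3,g_4)\ge$ |
|---|---|---|---|---|
| 1 | 0 to 1/8 | 427 | 150 | 1.6, 0, 0, 1.6 |
| 2 | 1/8 to 1/4 | 427 | 214 | 1.78, 0.05, 0.61, 1.83 |
| 3 | 1/4 to 2/5 | 427 | 268 | 2, 0.22, 1.25, 2.22 |
| 4 | 2/5 to 3/5 | 423 | 315 | 2.25, 0.54, 1.93, 2.80 |
| 5 | 3/5 to 1 | 406 | 359 | 2.51, 1.05, 2.47, 3.56 |
| 6 | 1 to 5/2 | 359 | 380 | 2.4, 1.77, 1.25, 4.44 |
| 7 | 5/2 to ∞ | 240 | 380 | 2, 2, 0, 4 |

*Table II. Bounds valid throughout each interval.*

Table III lists six steps of the recursion (B2). In interval 1, for example, the first step gives $c_2^{(1)}=110/519$, $p_2^{(1)}=259.5$, $c_3^{(1)}=120/231$ and $p_3^{(1)}=115.5$. Then

$$
c_1^{(2)}=\frac{110\,c_2^{(1)}}{351.5}+\frac{120\,c_3^{(1)}}{196.5}=0.3835\ldots
$$

| Interval | $n=1$ | $n=2$ | $n=3$ | $n=4$ | $n=5$ | $n=6$ |
|---|---|---|---|---|---|---|
| 1 | 0, 211, 519 | 383, 99, 245 | 145, 110, 234 | 136, 65, 142 | 77, 46, 98 | 53, 29, 62 |
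| 2 | 0, 211, 406 | 279, 74, 160 | 83, 74, 131 | 70, 34, 66 | 32, 21, 39 | 19, 11, 20 |
| 3 | 0, 211, 343 | 227, 60, 122 | 58, 57, 90 | 45, 23, 40 | 18, 13, 21 | 10, 6, 10 |
| 4 | 0, 213, 303 | 197, 51, 100 | 45, 47, 69 | 33, 17, 28 | 12, 9, 14 | 6, 3, 6 |
| 5 | 0, 220, 272 | 179, 46, 87 | 37, 43, 56 | 27, 14, 22 | 9, 7, 10 | 4, 2, 4 |
| 6 | 0, 243, 260 | 184, 46, 87 | 37, 47, 55 | 28, 14, 22 | 9, 8, 10 | 4, 3, 4 |
| 7 | 0, 331, 260 | 241, 56, 108 | 49, 76, 73 | 46, 24, 32 | 15, 15, 17 | 9, 6, 7 |

*Table III. The vectors $10^3c^{(n)}$, rounded down after the recursion is carried out.*

Insert $d\ge e_1+\sum_{n=1}^6c^{(n)}z^n$ and the weights of Table II into Eq. (B3). This gives $R\ge P(z)$, where $P$ is a polynomial with non-negative coefficients.

For $k=2,3$, the function $F_k=P/z^k$ is convex on $z>0$. If $F_k(z_0)\le F_k(z_0\pm0.05)$, convexity implies

$$
F_k(z)\ge2F_k(z_0)-\max_\pm F_k(z_0\pm0.05)\qquad\text{for all }z>0. \tag{B6}
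$$

| Interval | $z_0$ | $F_2$ | Bound | $z_0$ | $F_3$ | Bound |
|---|---|---|---|---|---|---|
| 1 | 0.75 | 6.910, 6.828, 6.878 | 6.7 | 0.90 | 8.298, 8.171, 8.194 | 8.0 |
| 2 | 0.85 | 7.139, 7.079, 7.113 | 7.0 | 1.05 | 7.449, 7.382, 7.407 | 7.3 |
| 3 | 0.95 | 7.686, 7.682, 7.757 | 7.6 | 1.15 | 7.396, 7.338, 7.353 | 7.2 |
| 4 | 1.00 | 8.540, 8.532, 8.597 | 8.4 | 1.25 | 7.682, 7.655, 7.690 | 7.6 |
| 5 | 1.00 | 9.446, 9.374, 9.379 | 9.2 | 1.30 | 8.072, 8.030, 8.046 | 7.9 |
| 6 | 1.05 | 8.377, 8.369, 8.426 | 8.3 | 1.30 | 7.177, 7.137, 7.150 | 7.0 |
| 7 | 0.95 | 7.974, 7.932, 7.967 | 7.8 | 1.20 | 7.398, 7.363, 7.393 | 7.3 |

*Table IV. Values of $F_k$ at $z_0-0.05$, $z_0$ and $z_0+0.05$, with the resulting bounds (B6).*

In every interval $F_2\ge6.7$ and $F_3\ge7$. Together with Eqs. (5) and (B4), this proves Theorem 1. ∎

## Appendix C: Sommerfeld Enhancement beyond the First Resonance

This appendix proves Theorem 2.

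For $\lambda_5=0$ we have $\kappa_2=0$, $W_{11}=W_{22}$ and $W_{13}=W_{23}$. The functions $u_0=u_1+u_2$ and $u_c=\sqrt2u_3$ then obey

$$
-u_0''=(W_{12}+W_{11})u_0+wu_c,\qquad H_cu_c=wu_0,
$$

where $w=\sqrt2W_{13}$ and $H_c=-\partial_r^2+\kappa_3^2-W_{33}$. By Eq. (A2), $H_c\ge(1-\beta)(-\partial_r^2+\kappa_3^2)>0$.

Put $U=(u_0,u_c)$ and $S=|U'(0)|^2=2(a_0^2+a_1^2)$. By Eq. (5), it suffices to show that $S\ge1+2/\Delta$.

**A virial inequality.** Write the $2\times2$ potential as $\hat W=\sum_a\hat W_a$, with $\hat W_a\propto e^{-m_ar}/r$. Define

$$
X=\int\frac{U^T\hat WU}{r}\,dr,\qquad Y=\sum_am_a\int U^T\hat W_aU\,dr .
$$

The quantity $|U'|^2-\kappa_3^2u_c^2+U^T\hat WU$ equals $S$ at the origin and 1 at infinity, and its derivative is $U^T\hat W'U$. Hence $S-1=X+Y$. This is the scattering form of the classical identity for the wave function at the origin [15].

Next, multiply the equation for $U$ by $\psi=U/r$ and integrate by parts:

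$$
X=\int r\left(|\psi'|^2+\kappa_3^2\psi_c^2\right)dr+\frac{S-1}{2}\ \ge\ \frac{S-1}{2}.
$$

Combining the two relations gives $S-1\ge2Y$. Since $\int wu_0u_c=\langle u_c,H_cu_c\rangle$ and the 33 terms of $Y$ are non-negative,

$$
\frac{S-1}{2}\ge M_Z\int W_{12}u_0^2+M_h\int W_{11}u_0^2+2M_W\langle u_c,H_cu_c\rangle . \tag{C1}
$$

**A test function.** Take $f=1-e^{-M_Zr}$. The Wronskian $fu_0'-u_0f'$ runs from 0 at the origin to 1 at infinity, so

$$
1=-\int u_0\,(f''+W_{12}f)-\int W_{11}u_0f-\int u_c\,wf .
$$

The Cauchy–Schwarz inequality, applied to the three terms of Eq. (C1), gives

$$
1\le\frac{S-1}{2}\left[\int\frac{(f''+W_{12}f)^2}{M_ZW_{12}}+\int\frac{W_{11}f^2}{M_h}+\frac{\langle wf,H_c^{-1}wf\rangle}{2M_W}\right]. \tag{C2}
$$

For the first term, direct integration yields

$$
\int\frac{f''^2}{W_{12}}=\frac{M_Z}{b},\qquad 2\int ff''=-M_Z,\qquad \int W_{12}f^2=bM_Z\ln\frac43 .
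$$

It therefore equals the bracket in $\Delta$.

Since $0\le f\le M_Zr$, the second term is at most $B_{11}M_Z^2/M_h^3$.

For the third term, we use $H_c^{-1}\le G_3/(1-\beta)$, the pointwise bound $0\le wf\le\sqrt2B_{13}M_Ze^{-M_Wr}$, the positivity of the kernel $G_3$, and

$$
\langle e^{-M_Wr},G_3\,e^{-M_Wr}\rangle=\frac{1}{2M_W(\kappa_3+M_W)^2}.
$$

These bound it by the last term of $\Delta$. Equation (C2) thus gives $S\ge1+2/\Delta$. ∎
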